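# Computing Optimal Towns in $\tilde O(n^{4/3})$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $n$-town is a set of $n$ points of the planar integer grid. It is optimal if its total pairwise Manhattan distance is as small as possible. Demaine, Fekete, Rote, Schweer, Schymura and Zelke gave an algorithm that finds an optimal $n$-town in $O(n^{7.5})$ time. We give a deterministic exact algorithm with running time $n^{4/3}(\log n)^{O(1)}$. It combines a stability property of the continuous optimum with lattice point estimates, so that dynamic programming is needed only for a few points near the boundary.

*Keywords:* Manhattan distance, average pairwise distance, lattice point discrepancy, dynamic programming

## 1. Introduction

Choosing sites that lie close to one another is a basic task in facility layout and in the allocation of processors. In its simplest geometric form, every point of the integer grid is available, and we want $n$ of them with minimum average $L_1$ distance.

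For large $n$, the solution resembles a fixed oval, the *optimal city*. This does not tell us which grid points to take. The oval can be placed anywhere relative to the grid, and every decision along its boundary affects the price of all the others. In this paper we show that these decisions can be made exactly in time that exceeds the time for listing the $n$ points by a factor of only $\tilde O(n^{1/3})$.

### 1.1. Related Work

**Exact Algorithms.** Chan and Francis (1976) derived necessary conditions for optimality and used them in an enumeration procedure. Demaine et al. (2011) proved that optimal towns are convex, almost symmetric, and of diameter $O(\sqrt n)$. They obtained a dynamic program that adds one column at a time and runs in $O(n^{7.5})$ time, and they raised the question of lowering the exponent. We know of no published improvement.

**The Continuous Version.** Karp et al. (1975) and Bender et al. (2004) described the optimal city by a differential equation. We need uniqueness and stability of this shape and prove both. The uniqueness proof applies the displacement convexity idea of McCann (1997) to the map of Knothe (1957).

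**Processor Allocation.** If the sites must be taken from a given finite set, Bender et al. (2008) provide a polynomial-time approximation scheme.

**Grid Points in Ovals.** By a theorem of van der Corput, the number of grid points in a smooth oval of size $R$ differs from its area by $O(R^{2/3})$; see Krätzel (1988). Over random translations, Kendall (1948) bounded the second moment of this error, and Huxley (2014) the fourth. We adapt Kendall's Fourier method to arcs, and we follow Brandolini et al. (2015) in using the Hausdorff–Young inequality for the fourth moment.

### 1.2. Our Results

We compute an optimal $n$-town, for every $n$, in $O(n^{4/3}\log^{26}n)$ time (Theorem 13). The algorithm is deterministic and works with words of $O(\log n)$ bits. We have not optimized the logarithmic factor.

Consider the step that replaces a town by the $n$ grid points with the smallest total distance to it, in the manner of Lloyd (1982). Optimal towns are fixed points of this step. Near the optimal city, its continuous version contracts all deformations except translations (Lemmas 2 and 3). For most positions of the city, the error caused by the grid hardly depends on the town (Lemmas 8 and 9). Once the position is known approximately, a few steps therefore determine an optimal town up to a small number $k$ of undecided points. These can be settled in $O(k^4)$ time (Lemma 10). A quadtree covers all positions, and positions that need a large $k$ are rare (Lemma 12).

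## 2. Properties of the Optimal City

For an $n$-town $S\subset\mathbb Z^2$, put $c(z,S)=\sum_{s\in S}\|z-s\|_1$. The cost of $S$ is $c(S)=\frac12\sum_{s\in S}c(s,S)$. Throughout,
$$R=\sqrt n,\qquad \ell=\lceil\log_2 n\rceil .$$
All implied constants are absolute, and $n$ is larger than an absolute constant. For a region $X$, we write $|X|$ for its area and $\#X$ for its number of grid points. A set is *$d$-close* to a convex body if their symmetric difference lies within distance $d$ of the boundary of the body.

We use the following facts from Demaine et al. (2011, Lemmas 1–3 and 5). An optimal town $S$ contains all grid points of its convex hull. Its rows and columns have at most $2R+5$ points. After an integer translation, the row centers lie within $\frac12$ of the $y$-axis and the column centers within $\frac12$ of the $x$-axis. Finally, since moving a single point does not lower the cost,
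$$c(s,S)<c(t,S)\qquad(s\in S,\ t\in\mathbb Z^2\setminus S).\tag{1}$$

The *potential* of a bounded region $A$ is the convex function
$$\phi_A(z)=\int_A\|z-z'\|_1\,dz'=f_A(x)+g_A(y),\qquad z=(x,y).$$
Here $f_A'(t)=2|A\cap\{x<t\}|-|A|$, and likewise for $g_A$. When a town is used as a region, we mean the union of the unit squares centered at its points. If its rows and columns have at most $4R$ points, then
$$0\le\phi_S(z)-c(z,S)\le 2R\qquad(z\in\mathbb Z^2).\tag{2}$$

Call a convex body *balanced* if it has area 1, is symmetric in both axes, and is a sublevel set of its own potential.

**Lemma 1.** *There is exactly one balanced body $K$. It lies in $[-1,1]^2$, and its boundary $\Gamma$ is a $C^2$ curve of positive curvature. Optimal $n$-towns $S$, placed as above, satisfy $|(S/R)\triangle K|\to0$ as $n\to\infty$.*

*Proof.* By Blaschke's selection theorem, every sequence of optimal towns with $n\to\infty$ has a subsequence along which $\operatorname{conv}(S)/R$ converges to a convex set $K\subseteq[-1,1]^2$. The region $S$ differs from the convex hull in area $O(R)$. Hence $|(S/R)\triangle K|\to0$, and $K$ has area 1 and both symmetries. Let $\lambda=\max_K\phi_K$. Passing to the limit in (1) gives $\{\phi_K<\lambda\}\subseteq K\subseteq\{\phi_K\le\lambda\}$. Since $\phi_K$ is convex and not constant on $K$, we get $K=\{\phi_K\le\lambda\}$. So $K$ is balanced.

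Now consider any balanced body, with potential $f(x)+g(y)$ and upper boundary $y=h(x)$, $|x|\le w$. The functions $f,g$ are even and have positive derivatives on $(0,\infty)$. This forces $h(\pm w)=0$, so $h$, extended by zero, is continuous. We have $f''=4h$, and similarly for $g$. Thus the potential is $C^2$, and at a boundary point $(x,y)$ we have $f''=4|y|$ and $g''=4|x|$. The curvature $(f''g'^2+g''f'^2)/(f'^2+g'^2)^{3/2}$ is therefore positive.

For uniqueness, let $K_i=\{\phi_i\le\lambda_i\}$, $i=0,1$, be balanced, with upper boundaries $h_i$. Let $\tau$ be the odd increasing function with $|K_1\cap\{x<\tau(t)\}|=|K_0\cap\{x<t\}|$. Then $\tau'=h_0/(h_1\circ\tau)$, and
$$Z(x,y)=(\tau(x),\,y/\tau'(x))$$
maps the interior of $K_0$ onto that of $K_1$, preserving area.

Put $E_i=\frac12\int_{K_i}\phi_i$. In $E_1=\frac12\iint_{K_0\times K_0}\|Z(z)-Z(z')\|_1$, bound the absolute value of each coordinate from below by its product with the sign of the same coordinate of $z-z'$. Integration by parts along horizontal and vertical chords then gives
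$$E_1\ge\int_{K_0}\nabla\phi_0\cdot Z=\int_{K_0}(\lambda_0-\phi_0)\Big(\tau'+\frac1{\tau'}\Big)\ge2\int_{K_0}(\lambda_0-\phi_0)=E_0 .$$
The last equality is the same computation for the identity map. Exchanging the two bodies shows that equality holds throughout. Hence $\tau'=1$ and $K_0=K_1$. ∎

By uniqueness, $K$ is also symmetric in the diagonal. We keep the notation $\phi=f+g$, $\lambda$ and $h$ for this body.

The *profile* $\Phi\nu$ of a signed measure $\nu$ on $[-2,2]^2$ is the pair of functions $t\mapsto\nu\{x<t\}$ and $t\mapsto\nu\{y<t\}$. It lies in the Hilbert space $\mathcal H=L^2[-2,2]\oplus L^2[-2,2]$, whose norm we write as $\|\cdot\|$. Error terms for elements of $\mathcal H$ refer to this norm. A region is identified with its area measure.

Let $\mu$ be arc length on $\Gamma$ divided by $|\nabla\phi|$. On the space of functions $v\in L^2(\mu)$ of mean zero, define $Bv=\Phi(v\mu)$, and put
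$$L=2BB^*:\mathcal H\to\mathcal H.$$
Let $P$ be the orthogonal projection onto the span of $(h,0)$ and $(0,h)$. These are the directions in which $\Phi K$ moves when $K$ is translated.

**Lemma 2 (Stability).** *We have $LP=PL=P$ and $\rho:=\|L-P\|<1$. In particular, $\|L\|=1$.*

*Proof.* We show that $2\|Bv\|^2\le\int v^2d\mu$, with equality exactly on the span of $f'(x)$ and $g'(y)$. This suffices: $B$ has a bounded kernel, so $L$ is compact and positive semidefinite, and $Bf'=(-2h,0)$, $Bg'=(0,-2h)$.

Both quadratic forms are invariant under reflection in the axes. We may therefore assume that $v$ is even or odd in each coordinate. Parametrize the first quadrant of $\Gamma$ clockwise by $\mu$-measure $t\in[0,t_1]$, so that $\dot x=g'(y)$ and $\dot y=-f'(x)$. Define
$$X(v)=4\int_0^{t_1}\Big(\int_t^{t_1}v\Big)^2\dot x\,dt,\qquad Y(v)=4\int_0^{t_1}\Big(\int_0^{t}v\Big)^2|\dot y|\,dt .$$
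The inequality to be proved reads
$$[v\text{ even in }y]\,X(v)+[v\text{ even in }x]\,Y(v)\le\int_0^{t_1}v^2dt .$$

Since $\int_t^{t_1}f'=y(t)$, the Cauchy–Schwarz inequality gives $(\int_t^{t_1}v)^2\le y(t)\int_t^{t_1}v^2/f'$. Also $\int_0^t4y\dot x=f'(x(t))$. Changing the order of integration yields $X(v)\le\int v^2$, with equality exactly for multiples of $f'$. In the same way, $Y(v)\le\int v^2$, with equality exactly for multiples of $g'$. This settles three of the four parity classes.

Let $v\ne0$ be even in both coordinates. Then $\int_0^{t_1}v=0$. Choose $t^*\in(0,t_1)$ to maximize $|\int_0^tv|=|\int_t^{t_1}v|$. Let $v_1$ and $v_2$ be the restrictions of $v$ to $[0,t^*]$ and $[t^*,t_1]$, extended by zero. By the choice of $t^*$,
$$X(v)+Y(v)\le X(v_2)+Y(v_1)<\int v_2^2+\int v_1^2=\int v^2.$$
The second inequality is strict because $v_1$ is not a multiple of $g'$. ∎

The operator $L$ describes how sublevel sets react to a change of the region. Put $v_0=\Phi\mu/\mu(\Gamma)$.

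**Lemma 3.** *Let $A\subseteq[-2,2]^2$ have area 1, let $u=\Phi A-\Phi K$, and let $\Omega_a$ be the sublevel set of $\phi_A$ of area $1+a$. Suppose that $\|u\|,|a|,|a'|\le\varepsilon$, where $\varepsilon$ is at most a small absolute constant. Then $\Omega_a$ is $O(\varepsilon)$-close to $K$, the levels of $\Omega_a$ and $\Omega_{a'}$ differ by $\Theta(|a-a'|)$, and*
$$\Phi\Omega_a-\Phi K=Lu+av_0+O(\varepsilon^{3/2}).$$

*Proof.* Write $\phi_A=\phi+p+\text{const}$ with $\int p\,d\mu=0$. Then $\nabla p=2(u_1(x),u_2(y))$. Hence $p=O(\varepsilon)$ and, by Cauchy–Schwarz, $|p(z)-p(z')|=O(\varepsilon|z-z'|^{1/2})$. Integration by parts gives $\int pv\,d\mu=-2\langle u,Bv\rangle$, so $-p=2B^*u$.

We have $\Omega_a=\{\phi+p\le\lambda+\sigma\}$ for some $\sigma$. Comparing areas with the sublevel sets of $\phi$ shows that $\sigma=O(\varepsilon)$ and that $\Omega_a$ is $O(\varepsilon)$-close to $K$. Near $\Gamma$ we have $|\nabla\phi_A|=\Theta(1)$, since $\phi_A$ is convex and exceeds $\phi_A(0)$ there by a positive constant. The claim about levels follows from the coarea formula.

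On the normal at $\gamma\in\Gamma$, at signed distance $d=O(\varepsilon)$,
$$\phi+p=\lambda+|\nabla\phi(\gamma)|\,d+p(\gamma)+O(\varepsilon^{3/2}).$$
So $\partial\Omega_a$ meets this normal at $d=(\sigma-p(\gamma))/|\nabla\phi(\gamma)|+O(\varepsilon^{3/2})$. Normal coordinates have Jacobian $1+O(\varepsilon)$. By positive curvature, the part of $\Gamma$ within $O(\varepsilon)$ of any line has length $O(\sqrt\varepsilon)$. For every halfplane $H$, therefore,
$$|\Omega_a\cap H|-|K\cap H|=\int_{\Gamma\cap H}(\sigma-p)\,d\mu+O(\varepsilon^{3/2}).$$
A halfplane containing both sets gives $\sigma\mu(\Gamma)=a+O(\varepsilon^{3/2})$. Since $\Phi(-p\mu)=Lu$, the formula follows. ∎

## 3. Properties of Optimal Towns

Fix a position $\alpha\in\mathbb R^2$ and put $K_\alpha=RK+\alpha$. The *deviation* of a region $A\subseteq\alpha+[-2R,2R]^2$ is
$$u(A)=n\big(\Phi((A-\alpha)/R)-\Phi K\big).$$
Its values are the numbers $|A\cap H|-|K_\alpha\cap H|$ for left and lower halfplanes $H$. Such a region is *admissible* if it has area $n$. In that case, $\Omega_a=\Omega_a(A)$ now denotes the sublevel set of $\phi_A$ of area $n+a$.

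Lemma 3 scales as follows. Let $\|u(A)\|,|a|,|a'|\le U$, where $U/n$ is at most a small constant. Then $\Omega_a$ is $O(U/R)$-close to $K_\alpha$, and
$$u(\Omega_a)=Lu(A)+av_0+O(U^{3/2}/R),\tag{3}$$
$$\text{the levels of }\Omega_a\text{ and }\Omega_{a'}\text{ differ by }\Theta(R|a-a'|).\tag{4}$$
For admissible $A,A'$, the formula for $f_A'$ also shows:
$$\phi_A-\phi_{A'}\text{ has total variation }O(R\|u(A)-u(A')\|)\text{ along any segment or convex curve.}\tag{5}$$

An $n$-town $T$ is a *response* to $A$ if $\phi_A(s)\le\phi_A(t)+3R$ for all $s\in T$ and $t\in\mathbb Z^2\setminus T$. By (1) and (2), an optimal town is a response to itself.

Suppose that $\#\Omega_{a^-}<n<\#\Omega_{a^+}$. Then a response $T$ has a point outside $\Omega_{a^-}$ and omits a grid point of $\Omega_{a^+}$. By (4),
$$\Omega_{a^--O(1)}\cap\mathbb Z^2\subseteq T\subseteq\Omega_{a^++O(1)}.\tag{6}$$

**Lemma 4.** *Let $A$ be admissible with $\|u(A)\|\le U$, where $U\ge R$ and $U/n$ is at most a small constant. Then every response $T$ is $O(U/R)$-close to $K_\alpha$, hence admissible, and*
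$$u(T)=Lu(A)+O(R+U^{3/2}/R).$$

*Proof.* A convex set of diameter $O(R)$ has as many grid points as area, up to $O(R)$. So (6) holds with $a^\pm=O(R)$. This gives the closeness and $|T\triangle\Omega_0|=O(R)$. Now apply (3). ∎

**Lemma 5.** *Every optimal town has an integer translate $S$ for which some $\alpha\in[0,1]^2$ makes $S$ admissible, with $Pu(S)=0$ and $\|u(S)\|=O(R)$.*

*Proof.* Place $S$ as in Lemma 1 and let $\alpha$ range over $[-R/2,R/2]^2$. The inner product of $u(S)/n$ with $(h,0)$ is a continuous function of $\alpha_1/R$ alone. By Lemma 1, it converges uniformly to a function that has the sign of $\alpha_1$. It therefore vanishes at some $\alpha_1=o(R)$. Choose $\alpha_2$ in the same way.

Then $Pu(S)=0$ and $\|u(S)\|=o(n)$. Lemmas 2 and 4, with $U=\max\{R,\|u(S)\|\}$, give
$$(1-\rho)\|u(S)\|\le O(R)+o(U).$$
Hence $\|u(S)\|=O(R)$. Finally, translate $S$ and $\alpha$ by the same integer vector. ∎

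We call this $\alpha$ a *center* of $S$.

## 4. Grid Points near the Boundary

We now refine the error term $O(R)$ of Lemma 4. In this section, $\alpha\in[0,1]^2$ and $\psi(t)=t-\lfloor t\rfloor-\frac12$.

Let $(x_0,x_0)\in\Gamma$ with $x_0>0$, and fix an integer $b=x_0R-\ell^6+O(1)$. The rays $\{x\}\times[0,\infty)$ with integer $|x|\le b$ form the top *side*. Rotations by multiples of $90^\circ$ give three more sides. An *interval* $J$ is a set of $|J|$ consecutive rays of one side. It is *initial* if it contains the first ray of that side.

An *array* $\eta$ assigns a real number $\eta_e$ to each ray $e$, and we put
$$\Psi_J(\eta)=\sum_{e\in J}\psi(\eta_e).$$
The array $\eta(\Omega)$ of a region consists of the lengths of the sets $e\cap\Omega$. We abbreviate $\eta^\alpha=\eta(K_\alpha)$. On the top side,
$$\eta^\alpha_x=\alpha_2+F(x-\alpha_1),\qquad F(x)=R\,h(x/R),$$
where $|F'|\le1$ and $-F''=\Theta(1/R)$ for $|x|\le x_0R$.

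A *cut* is an axis-parallel line with coordinate in $\mathbb Z+\frac12$. A *grid halfplane* is a halfplane bounded by a cut, or the whole plane.

**Lemma 6.** *If $\Omega$ is convex, closed and $\ell^5$-close to $RK$, then for every grid halfplane $H$,*
$$\#(\Omega\cap H)-|\Omega\cap H|=-\sum_e\psi(\eta_e(\Omega))+O(\ell^{12}).$$
*The sum is over the rays that leave $\Omega$ at a point of $H$.*

*Proof.* The square $[-b-\frac12,b+\frac12]^2$ lies in $\Omega$ and contributes nothing to the left-hand side. The lines through its edges divide the rest of $\Omega$ into four caps and four corners. The corners have diameter $O(\ell^6)$ and contribute $O(\ell^{12})$.

Consider the part of the top cap above a cut $y=t\ge b+\frac12$ and between two vertical cuts. A ray contains $\eta_e-t-\psi(\eta_e)$ of its grid points if $\eta_e\ge t$, and none otherwise. The area is $\sum_e\max\{\eta_e-t,0\}+O(1)$ by the midpoint rule, because the slope of the upper boundary has total variation $O(1)$. This proves the formula for such parts. The intersection of the cap with $H$ is one such part or a difference of two. The other caps are treated alike. ∎

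For a *scale* $r\in[R^{1/3},R]$, define
$$M=\lceil r+R^{1/3}r^{1/2}\rceil,\qquad q=\lceil\ell^3M/r\rceil,\qquad \delta=\ell^4M/R .$$
Note that $M=O(R)$, $M=O(r^{3/2})$ and $q=O(\ell^3R^{1/6})$. Divide each side into $q$ intervals of $\Theta(R/q)$ rays, called *blocks*. For an array $\eta$, put
$$w_I(\eta,\delta)=\sup_{|t|\le\delta}|\Psi_I(\eta+t)-\Psi_I(\eta)|,\qquad W(\eta,\delta)=\sum_{\text{blocks }I}w_I(\eta,\delta),$$
$$m(\eta)^2=\sum_{\text{sides }J}\Psi_J(\eta)^2+\frac1R\sum_{\text{initial }J}\Psi_J(\eta)^2 .$$
Thus $m$ measures the error caused by the grid, and $W$ measures how much this error can change when the boundary moves.

**Lemma 7.** *Let $d$ be an array with $|d_e|\le\varepsilon\le\delta$, and let $V=\sum_I|I|(\max_Id-\min_Id)$, summed over all blocks. Then every interval $J$ satisfies*
$$\Psi_J(\eta+d)-\Psi_J(\eta)=O\big(W(\eta,\delta)+V+\varepsilon R/q\big).$$
*Moreover, $W(\eta+d,\delta)=O(W(\eta,2\delta)+\varepsilon R)$.*

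*Proof.* The function $\psi(t)-t$ is nonincreasing. So if $t^-\le d_e\le t^+$ on $I$, then
$$\Psi_I(\eta+t^+)-|I|(t^+-t^-)\le\Psi_I(\eta+d)\le\Psi_I(\eta+t^-)+|I|(t^+-t^-).$$
This handles the blocks contained in $J$. Applied to $d+t$ with $|t|\le\delta$, it also proves the second claim. Each of the at most two blocks that meet $J$ only partly contributes at most
$$\varepsilon|I|+\sum_{e\in I}\big(\lfloor\eta_e+\varepsilon\rfloor-\lfloor\eta_e-\varepsilon\rfloor\big)\le3\varepsilon|I|+2w_I(\eta,\delta).\qquad∎$$

We need three classical estimates of van der Corput for a real $C^2$ function $G$ on an interval; see Krätzel (1988).

- If $G'$ is monotone and $|G'|\ge\kappa$, then $\int e^{2\pi iG}=O(1/\kappa)$.
- If $|G''|\ge\kappa$, then $\int e^{2\pi iG}=O(\kappa^{-1/2})$.
- If the interval has length $O(R)$ and $|G''|=\Theta(1/R)$, then the sum of $\psi(G(x))$ over its integers $x$ is $O(R^{2/3})$.

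**Lemma 8.** *Put $m_\alpha=m(\eta^\alpha)$ and $W_\alpha=W(\eta^\alpha,2\delta)$, and let $\mathbb E$ denote the mean over $\alpha\in[0,1]^2$.*

*(a) For all $\alpha$, $m_\alpha=O(R^{2/3})$ and $W_\alpha=O(qR^{2/3})$.*

*(b) $\mathbb E\,m_\alpha^4=O(\ell^3R^2)$.*

*(c) If $r\le\ell^4R^{2/3}$, then $\mathbb E\,W_\alpha^2=O(q^2\ell^3r)$.*

*Proof.* Part (a) follows from the third estimate.

For the other parts, it suffices by symmetry to treat an interval $J=\{x_1+1,\dots,x_2\}$ of the top side. Expand $\Psi_J(\eta^\alpha+t)$ in a Fourier series in $\alpha$. The coefficient of frequency $(k,j)$ is zero for $j=0$, and otherwise equals
$$-\frac{e^{2\pi ijt}}{2\pi ij}\,\gamma_{jk},\qquad \gamma_{jk}=\int_{x_1}^{x_2}e^{2\pi i(jF(x)+kx)}dx .$$
The range of $-jF'$ has length $O(|j||J|/R)$. Use the second estimate for the integers $k$ within distance 1 of this range, and the first for all others. For $p\in\{4/3,2\}$ we obtain
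$$\sum_k|\gamma_{jk}|^p=O\Big(\big(1+|j||J|/R\big)(R/|j|)^{p/2}+1\Big).\tag{7}$$

(b) By the Hausdorff–Young inequality and (7), the frequencies with $|j|\le R$ sum to a function with fourth moment
$$O\Big(\Big(\sum_{1\le j\le R}R^{2/3}/j\Big)^3\Big)=O(\ell^3R^2).$$
The remainder has second moment $O(\sum_{j>R}R/j^2)=O(1)$. It is also bounded by $O(R)$, because the partial Fourier sums of $\psi$ are uniformly bounded. So its fourth moment is $O(R^2)$. Thus $\mathbb E\,\Psi_J(\eta^\alpha)^4=O(\ell^3R^2)$ for every $J$, and (b) follows by Cauchy–Schwarz.

(c) Let $I$ be a block and $1/R\le s\le2\delta$. Parseval's identity and (7) give
$$\mathbb E\,|\Psi_I(\eta^\alpha+t+s)-\Psi_I(\eta^\alpha+t)|^2=O\Big(\sum_{j\ge1}\min\{s,1/j\}^2\,(|I|+R/j)\Big)=O(|I|s+\ell Rs^2).$$
This is $O(|I|s)$, since $\ell Rs=O(\ell^9R^{2/3})$ while $|I|=\Omega(R^{5/6}/\ell^3)$.

We finish with the Rademacher–Menshov chaining argument. Halve $[-2\delta,2\delta]$ repeatedly until the pieces have length in $[1/R,2/R)$. This takes $O(\ell)$ generations. A generation with pieces of length $s$ has $O(\delta/s)$ pieces, so the largest increment over one of them has second moment $O(|I|\delta)=O(\ell r)$. Every division point is reached from 0 using at most one piece per generation. Between consecutive division points, the monotonicity of $\psi(t)-t$ bounds the additional error by $2|I|/R=O(1)$. Hence $w_I(\eta^\alpha,2\delta)$ has $L^2$-norm $O(\ell\sqrt{\ell r})$. Sum over the $4q$ blocks. ∎

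Call an array $\eta$ *regular at scale $r$* if
$$m(\eta)\le\ell M\qquad\text{and}\qquad W(\eta,\delta)\le\ell r .$$
Near a regular array, the grid shifts all responses by almost the same vector.

**Lemma 9.** *Let $\eta$ be regular at scale $r$, with $|\eta_e-\eta_e^\alpha|\le2r/R$ for all $e$. There is a $D\in\mathcal H$ with $\|D\|=O(\ell M)$ such that, for every admissible $A$ with $\|u(A)\|\le\ell^3M$ and every response $T$ to $A$,*
$$u(T)=Lu(A)+D+O(\ell r).$$
*Moreover, $\phi_A$ is within $2\ell^3Rr$ of $\max_{s\in T}\phi_A(s)$ at only $O(\ell^3r)$ grid points.*

*Proof.* Let $\Omega=\Omega_a(A)$ with $|a|\le C\ell^3M$, where $C$ is a sufficiently large constant. This set is $O(\ell^3M/R)$-close to $K_\alpha$. The entries of $d=\eta(\Omega)-\eta$ are therefore bounded by some $\varepsilon=O(\ell^3M/R)$. We have $\varepsilon\le\delta$ and $\varepsilon R/q=O(r)$.

We first show that $V=O(r)$ in Lemma 7. The array $\eta^\alpha-\eta$ contributes $O(r)$. For the rest, write $\Omega=\{\phi_{K_\alpha}+p\le R^3\lambda\}$, where $p=\phi_A-\phi_{K_\alpha}+\text{const}$. If the ray $e$ leaves $\Omega$ at $z_e$, the mean value theorem gives
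$$\eta_e(\Omega)-\eta_e^\alpha=-p(z_e)/\kappa_e .$$
Here $\kappa_e=\Theta(R^2)$ is the derivative of $\phi_{K_\alpha}$ along $e$ at a point within $\delta$ of $z_e$. The second derivatives of $\phi_{K_\alpha}$ are $O(R)$, so $\kappa_e$ varies by a factor $1+O(1/q)$ on a block. By (5), the oscillations of $p(z_e)$ on the blocks sum to $O(R\ell^3M)$. Hence the oscillations of $\eta(\Omega)-\eta^\alpha$ sum to $O(\ell^3M/R)$. Multiplying by the block size gives $V=O(r)$.

Lemma 7 now yields $\Psi_J(\eta(\Omega))=\Psi_J(\eta)+O(\ell r)$ for all intervals $J$. For a grid halfplane $H$, let $\Delta_H=-\sum\psi(\eta_e)$, summed over the rays that leave $K_\alpha$ in $H$. These rays form $O(1)$ intervals. Since $-F''=\Theta(1/R)$, they differ from the rays that leave $\Omega$ in $H$ by $O(1+\sqrt{R\delta})=O(r)$ rays. By Lemma 6,
$$\#(\Omega_a\cap H)=|\Omega_a\cap H|+\Delta_H+O(\ell r).\tag{8}$$

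In particular, $\#\Omega_a=n+a+\Delta+O(\ell r)$, where $\Delta=\Delta_{\mathbb R^2}=O(\ell M)$. So (6) holds with $a^\pm=-\Delta\pm O(\ell r)$. Together with (4) and (8), this proves the last claim of the lemma. It also shows that $T$ differs from $\Omega_{-\Delta}\cap\mathbb Z^2$ in $O(\ell r)$ points.

For an arbitrary left or lower halfplane $H$, let $H'$ be the nearest grid halfplane. Then
$$|T\cap H|-|\Omega_{-\Delta}\cap H|=\Delta_{H'}+O(\ell r)+O(\beta_H),$$
where $\beta_H$ is the area of $T\triangle\Omega_{-\Delta}$ between the two bounding lines. This symmetric difference lies within $O(\ell^3)$ of $\partial K_\alpha$. Hence $\beta_H$ is always $O(\sqrt{\ell^3R})$, and it is $O(\ell^3)$ on average over $H$. Its norm in $\mathcal H$ is thus $O(\ell^3R^{1/4})=O(r)$.

Let $D_0\in\mathcal H$ have the values $\Delta_{H'}$. Each value is a signed sum of $O(1)$ terms $\Psi_J(\eta)$, with $J$ a side or an initial interval. A proper initial interval is needed only when the cut separates the exit point of its last ray from that of the next ray. This happens for $O(1)$ cuts. Therefore $\|D_0\|=O(m(\eta))=O(\ell M)$.

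We have shown that $u(T)=u(\Omega_{-\Delta})+D_0+O(\ell r)$. The error term in (3) is $O((\ell^3M)^{3/2}/R)=O(r)$. So the lemma holds with $D=D_0-\Delta v_0$, which does not depend on $A$ or $T$. ∎

## 5. Computing Optimal Solutions

Suppose that $f_A$ and $g_A$ are tabulated at the $O(R)$ relevant integers. By convexity, the grid points below a given level can be counted with binary searches in each column. A further binary search finds the first integer level with at least $n$ points. We take all points up to the preceding integer level and fill up to $n$ from the rest. This gives a response to $A$ in $O(R\ell^2)$ time. We store it as one interval per column, and prefix sums yield its row counts and its potential.

The next lemma settles the undecided points. As in Demaine et al. (2011), a few numbers describe the interaction between past and future choices. Here three counts are enough.

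**Lemma 10.** *Let $T$ be an $n$-town that is $\ell^5$-close to $RK$, given by its row and column counts. Let $\theta$ be the $n$-th smallest value of $c(\cdot,T)$ on $\mathbb Z^2$, and let $0\le\sigma\le R^2/\ell$. Call a grid point $z$ fixed if $c(z,T)<\theta-\sigma$, and free if $|c(z,T)-\theta|\le\sigma$. If there are $k$ free points, then a cheapest $n$-town consisting of all fixed points and some free points can be found, with its cost, in $O(k^4+R\ell^2)$ time.*

*Proof.* By binary search as above, we find $\theta$, list the free points, and count the fixed points in each row and column.

Write $c((x,y),T)=f_0(x)+g_0(y)+\text{const}$ with $\min f_0=\min g_0=0$. The central rows of $T$ are nonempty, so $g_0$ has at most two integer minimizers. Let $y_0$ be the larger one. Call $\{y\ge y_0\}$ the upper half of the grid and its complement the lower half. Define the right and left halves in the same way from $f_0$.

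Sort the free points by increasing $f_0/(f_0+g_0)$. They have coordinates $O(R)$, and on them $f_0+g_0=\Theta(R^3)$ is constant up to a factor $1+O(1/(\ell R))$. Suppose that two free points both lie in the upper half, or both in the lower half, in an outer row $y$ and an inner row $y'$. Then $g_0(y)>0$, and by convexity
$$g_0(y')\le\frac{|y'-y_0|}{|y-y_0|}\,g_0(y)\le\big(1-\Omega(1/R)\big)\,g_0(y).$$
So the point in the outer row comes first. Likewise, in the left and in the right half, points in outer columns come last.

Given a selection of free points, define its *state at step $i$*, for $0\le i\le k$, as $(t_\uparrow,t_\downarrow,t_\leftarrow,t_\rightarrow)$:

- $t_\uparrow$ and $t_\downarrow$ count the selected points among the first $i$ that lie in the upper and the lower half;
- $t_\leftarrow$ and $t_\rightarrow$ count the selected points among the last $k-i$ that lie in the left and the right half.

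The four counts add up to $n$ minus the number of fixed points, so there are $O(k^3)$ states per step. Skipping a point keeps the state. Selecting it moves one unit from $t_\leftarrow$ or $t_\rightarrow$ to $t_\uparrow$ or $t_\downarrow$, according to its quadrant. Valid selections correspond exactly to paths that start with $t_\uparrow=t_\downarrow=0$ and end with $t_\leftarrow=t_\rightarrow=0$.

The distance between two grid points is the number of cuts separating them. Hence the cost of an $n$-town is $\sum t(n-t)$, summed over all cuts, where $t$ counts its points on one side of the cut. For each cut, take a side that lies within one of the four halves. By the ordering property, $t$ is a known number of fixed points plus one entry of the state at a known step.

Only $O(R)$ cuts matter. Collecting their terms gives one quadratic polynomial in the state for each step. It remains to find a cheapest path in an acyclic graph with $O(k^4)$ weighted vertices and outdegree at most two. ∎

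We also need an accurate copy of $K$.

**Lemma 11.** *In $O(n\ell^3)$ time one can compute a region $\tilde K$ of area 1 that is $O(1/n)$-close to $K$. It is a union of cells of the grid of mesh $1/(2n)$, stored by columns.*

*Proof.* Use Section 3 with $4n^2$ in place of $n$ and with $\alpha=(\frac12,\frac12)$. Fix, independently of $n$, a rational polygon $K^0$ of area 1 that is symmetric in both axes and sufficiently close to $K$. Start from $2nK^0+\alpha$ and take responses repeatedly. Keep them symmetric by choosing $n^2$ points in one quadrant around $\alpha$ and reflecting them.

The deviation of a symmetric region consists of odd functions, so $P$ annihilates it. By Lemmas 2 and 4, the successive deviations satisfy
$$\|u_{j+1}\|\le\tfrac{1+\rho}2\|u_j\|+O(n).$$
After $O(\ell)$ steps they are $O(n)$, and the next response is $O(1)$-close to $2nK+\alpha$. Translate and scale it back. ∎

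From $\tilde K$ we read off the integer $b$ of Section 4.

A dyadic square $Q\subseteq[0,1]^2$ of side $2^{-i}$ has scale $r=2^{-i}R$. We use only scales $r\ge R^{1/3}$. Let $A_Q$ be $R\tilde K$ translated to the midpoint of $Q$. For every $\alpha\in Q$,
$$|\eta_e(A_Q)-\eta_e^\alpha|\le2r/R\quad\text{for all }e,\qquad \|u(A_Q)\|=O(r).\tag{9}$$

Call $Q$ *regular* if $\eta(A_Q)$ is regular at scale $r$. This can be tested in $O(R\ell)$ time by sorting the jumps of the periodic, piecewise linear functions $t\mapsto\Psi_I(\eta+t)$. All numbers involved, including the values of $\phi_{A_Q}$ at grid points, lie in $\mathbb Q(\sqrt n)$ and have $O(\log n)$ bits. They can be compared exactly.

**Lemma 12.** *All squares of scale $r\ge\ell^4R^{2/3}$ are regular. At each smaller scale $r$, there are $O(\ell^{13}R^{8/3}/r^4)$ irregular squares.*

*Proof.* Let $\eta=\eta(A_Q)$ and $\alpha\in Q$. By (9) and Lemma 7,
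$$W(\eta,\delta)=O(W_\alpha+r),\qquad m(\eta)=O(m_\alpha+W_\alpha+r).$$
So if $Q$ is irregular, every $\alpha\in Q$ satisfies $W_\alpha>r$ or $m_\alpha>M$.

For $r\ge\ell^4R^{2/3}$ we have $q=O(\ell^3)$, and Lemma 8(a) excludes both possibilities. For smaller $r$ we have $R^{2/3}r\le M^2=O(\ell^4R^{2/3}r)$. By Markov's inequality and Lemma 8(b,c), the irregular squares have total area
$$O\big(q^2\ell^3/r+\ell^3R^2/M^4\big)=O\big(\ell^{13}R^{2/3}/r^2\big).$$
Each of them has area $r^2/R^2$. ∎

Fix $j_0=O(\ell)$ with $\rho^{j_0}\le1/n$. The algorithm is as follows.

1. Compute $\tilde K$.
2. Build a quadtree on $[0,1]^2$. Split a square whenever its scale is at least $2R^{1/3}$ and all four of its quarters are regular.
3. For each leaf $Q$, of scale $r$, put $A_0=A_Q$ and compute a response $A_{j+1}$ to $A_j$ for $0\le j<j_0$. Apply Lemma 10 with $T=A_{j_0}$ and $\sigma=\ell^3Rr$.
4. Return the cheapest town found.

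The polygon $K^0$, an upper bound on $\rho$, and the threshold below which $n$ is handled by exhaustive search are absolute constants of the algorithm.

**Theorem 13.** *There is a deterministic algorithm that finds an optimal $n$-town in $O(n^{4/3}\log^{26}n)$ time.*

*Proof.* By Lemma 12, the root is regular. Hence every square of the quadtree is regular. The same lemma shows that every leaf has scale $r<2\ell^4R^{2/3}$.

*Running time.* Consider a leaf $Q$ and any $\alpha\in Q$. By (9) and Lemma 9, each response increases the norm of the deviation by at most $O(\ell M)$, as long as this norm is at most $\ell^3M$. By induction,
$$\|u(A_j)\|=O(\ell^2M)\qquad(0\le j\le j_0),$$
so Lemma 9 applies to all the $A_j$.

By Lemma 4, $T$ is $\ell^5$-close to $RK$. Also $\sigma\le R^2/\ell$, so Lemma 10 applies. By (2), the $n$ points with the smallest values $c(\cdot,T)$ form a response to $T$. The last claim of Lemma 9 therefore bounds the number of free points by $O(\ell^3r)$. The leaf takes time
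$$O(\ell^{12}r^4+R\ell^3)=O(\ell^{12}r^4).$$

There are $O(R^{4/3})$ leaves of scale less than $2R^{1/3}$. Together they take time $O(\ell^{12}R^{8/3})$. Every other leaf has an irregular quarter. By Lemma 12, such leaves take time $O(\ell^{25}R^{8/3})$ at each of the $O(\ell)$ scales. Steps 1 and 2 take time $O(n\ell^3+R^{7/3}\ell)$. The total is $O(\ell^{26}R^{8/3})$, as claimed.

*Correctness.* Let $S$ be an optimal town with center $\alpha$ as in Lemma 5, and let $Q$ be a leaf containing $\alpha$. We claim that $\|u(S)\|=O(\ell M)$ at every scale on the path from the root to $Q$.

Suppose that $\|u(S)\|\le\ell^3M$ at some square of this path. This holds at the root by Lemma 5. Since $S$ is a response to itself, Lemma 9 gives
$$u(S)=Lu(S)+D+O(\ell r).\tag{10}$$
As $Pu(S)=0$, Lemma 2 yields $\|u(S)\|\le C'\ell M$, with an absolute constant $C'$ that is the same at all scales. Passing to a quarter divides $M$ by at most 3. So the hypothesis holds at the next square, and the claim follows.

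At the leaf $Q$, put $\xi_j=u(A_j)-u(S)$. Subtracting (10) from the formula of Lemma 9 cancels $D$:
$$\xi_{j+1}=L\xi_j+O(\ell r).$$
By (9) and the claim, $\|P\xi_0\|=O(r)$ and $\|\xi_0\|=O(\ell M)$. Lemma 2 gives
$$\|\xi_{j_0}\|=O(r+\rho^{j_0}\ell M+j_0\ell r)=O(\ell^2r).$$
By (5) and (2), the function $c(\cdot,T)-c(\cdot,S)$ is constant on the grid up to $O(\ell^2Rr)$. Hence (1) implies
$$c(s,T)\le c(t,T)+\sigma\qquad(s\in S,\ t\in\mathbb Z^2\setminus S).$$

If $S$ omitted a fixed point, all its $n$ points would have $c(\cdot,T)<\theta$, contrary to the definition of $\theta$. If $S$ contained a point with $c(\cdot,T)>\theta+\sigma$, it would omit one of the at least $n$ points with $c(\cdot,T)\le\theta$, contrary to the displayed inequality. So $S$ consists of all fixed points and some free points, and the town computed at $Q$ costs at most $c(S)$. Every leaf returns an $n$-town with its exact cost, so the output is optimal. ∎

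## 6. Outlook

Listing a town point by point takes $\Omega(n)$ time, so the natural goal is a near-linear algorithm. Theorem 13 falls short of this by a factor of $\tilde O(n^{1/3})$. Our estimate is of order $n^{4/3}$ at every scale between $n^{1/6}$ and $n^{1/3}$. At the upper end, a single run of the dynamic program already takes that long. Further progress along these lines would need a faster replacement for Lemma 10, or much stronger bounds on the number of irregular squares.

The result is asymptotic. We have not evaluated the constants or implemented the algorithm. We also do not know whether the optimal cost alone can be computed in sublinear time.

## References

Bender, C. M., Bender, M. A., Demaine, E. D., Fekete, S. P., 2004. What is the optimal shape of a city? *J. Phys. A* 37, 147–159.

Bender, M. A., Bunde, D. P., Demaine, E. D., Fekete, S. P., Leung, V. J., Meijer, H., Phillips, C. A., 2008. Communication-aware processor allocation for supercomputers: finding point sets of small average distance. *Algorithmica* 50, 279–298.

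Brandolini, L., Colzani, L., Gigante, G., Travaglini, G., 2015. $L^p$ and weak-$L^p$ estimates for the number of integer points in translated domains. arXiv:1503.06719.

Chan, A. W., Francis, R. L., 1976. A least total distance facility configuration problem involving lattice points. *Management Science* 22 (7), 778–787.

Demaine, E. D., Fekete, S. P., Rote, G., Schweer, N., Schymura, D., Zelke, M., 2011. Integer point sets minimizing average pairwise $L_1$ distance: What is the optimal shape of a town? *Comput. Geom.* 44, 82–94. arXiv:1009.5628.

Huxley, M. N., 2014. A fourth power discrepancy mean. *Monatsh. Math.* 173, 231–238.

Karp, R. M., McKellar, A. C., Wong, C. K., 1975. Near-optimal solutions to a 2-dimensional placement problem. *SIAM J. Comput.* 4, 271–286.

Kendall, D. G., 1948. On the number of lattice points inside a random oval. *Quart. J. Math.* 19, 1–26.

Knothe, H., 1957. Contributions to the theory of convex bodies. *Michigan Math. J.* 4, 39–52.

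Krätzel, E., 1988. *Lattice Points.* Kluwer.

Lloyd, S. P., 1982. Least squares quantization in PCM. *IEEE Trans. Inform. Theory* 28, 129–137.

McCann, R. J., 1997. A convexity principle for interacting gases. *Adv. Math.* 128, 153–179.
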